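# The Arezzo–Tian theorem by nearest-point projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezzo and Tian solved the homogeneous complex Monge–Ampère equation near a divisor with real analytic data. They deduced that a nontrivial special degeneration with smooth central fibre gives a smooth geodesic ray of infinite length. We prove this by writing the solution down: it is minus Calabi's diastasis from a point to the nearest point of the divisor. The only existence theorem needed to solve the equation is the finite-dimensional implicit function theorem. The construction works in every codimension, is automatically equivariant, and gives a closed formula for the ray.

## 1. Introduction

"Analytic" means real analytic, and all $(1,1)$-forms are real.

### Previous proofs

The main existence theorem of Arezzo and Tian [AT, Theorem 3.2] is the following; we use the numbering of the arXiv version. Let $D$ be a divisor in a Kähler manifold of dimension $n$. Let $\alpha$ be a closed analytic $(1,1)$-form near $\operatorname{reg}D$ which restricts to a Kähler form $\omega_D$. Then there is a function $\phi$ near $\operatorname{reg}D$ such that $\omega=\alpha+i\partial\bar\partial\phi$ is smooth, restricts to $\omega_D$, and satisfies $\omega^n=0$.

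For the central fibre of a family, $\phi$ can be chosen circle invariant [AT, Theorem 3.3]. For a nontrivial special degeneration with smooth central fibre, the resulting geodesic ray has infinite length [AT, Theorem 4.1].

We know of two earlier approaches.

* Arezzo and Tian construct a formal series in a defining section of $D$ and its conjugate. Convergence requires an adaptation of the Cauchy–Kovalevskaya argument, which they sketch and describe as very lengthy. Invariance requires a second induction on the coefficients.
* Sun [Su] reproved the existence of the ray by perturbing a product family. He uses Donaldson's correspondence between solutions and families of holomorphic discs [D2], as extended by Chen and Tang [CT], and the Fredholm theory of discs with totally real boundary conditions. His method allows non-analytic data, which neither [AT] nor this paper treats. It concerns compact fibres of a fibration rather than general divisors.

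Weak rays exist for general test configurations [PS], and their $C^{1,1}$ regularity is studied in [CT, CTW]. Those results do not give smooth rays.

### Results

**Theorem 1.** *Let $Y$ be an $m$-dimensional complex submanifold, not necessarily compact or closed, of a complex manifold $V$. Let $\alpha$ be a closed analytic $(1,1)$-form near $Y$ whose restriction $\omega_Y$ to $Y$ is Kähler. Then on a neighbourhood $U$ of $Y$ there are an analytic retraction $p:U\to Y$ and an analytic function $\phi:U\to\mathbb R$, with $\phi=0$ and $d\phi=0$ along $Y$, such that*
$$\omega:=\alpha+i\partial\bar\partial\phi=p^*\omega_Y. \tag{1}$$
*In particular, $\omega|_Y=\omega_Y$ and $\omega^{m+1}=0$. The germ of $\phi$ along $Y$ is invariant under every biholomorphism preserving $Y$ and $\alpha$.*

For the second theorem, let $\pi:V\to\Delta$ be a proper holomorphic submersion onto a disc, with connected fibres $M_t$ of dimension $m$. Put $Y=M_0$ and $V_\varepsilon=\{|\pi|<\varepsilon\}$. Let $v$ be a holomorphic vector field with $\pi_*v=-t\,\partial_t$. Its flow $\sigma_z$ is defined for $\operatorname{Re}z\ge0$ and maps $M_t$ biholomorphically onto $M_{e^{-z}t}$. The real vector fields
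$$\xi=v+\bar v,\qquad \eta=i(v-\bar v)$$
generate $\sigma_s$ and $\sigma_{i\theta}$ respectively. *Invariant* will mean invariant under all $\sigma_{i\theta}$.

A real function $H$ is a *Hamiltonian* of a $(1,1)$-form $\beta$ if
$$\iota_v\beta=\tfrac i2\,\bar\partial H,\qquad\text{equivalently}\qquad dH=-2\,\iota_\eta\beta. \tag{2}$$
If $\beta$ is closed and invariant, then $\iota_\eta\beta$ is closed. So $\beta$ has a Hamiltonian on $V_\varepsilon$ whenever $b_1(Y)=0$. This holds for the Fano families of [AT].

A path of Kähler potentials $\Phi_s$, with Kähler forms $\omega_s=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$, has squared speed $\int\dot\Phi_s^2\,\omega_s^m/m!$. It is a geodesic [M, Se, D1] if
$$\ddot\Phi=|\partial\dot\Phi|^2_{\omega_s}:=\sum g^{j\bar k}\,\dot\Phi_j\dot\Phi_{\bar k}.$$

**Theorem 2.** *In this setting let $\alpha,\phi,\omega$ be as in Theorem 1, and suppose that $\alpha$ is invariant.*

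*(a) For small $\varepsilon$, the function $\phi$ is invariant on $V_\varepsilon$, and $\omega$ is Kähler on the fibres of $V_\varepsilon$.*

*(b) Suppose that $\alpha$ has a Hamiltonian $H_\alpha$. Put $H=H_\alpha+\xi\phi$, and fix $M=M_{t_0}$ with $0<|t_0|<\varepsilon$. Then*
$$\Phi_s=\int_0^s (H\circ\sigma_r)|_M\,dr,\qquad s\ge0,$$
*is a smooth geodesic ray of potentials on $(M,\omega|_M)$. Its Kähler forms are $\omega_s=(\sigma_s^*\omega)|_M$, and its squared speed is $\int_YH^2\,\omega^m/m!$.*

*(c) This ray has infinite length, even modulo constants, unless $(V,v)\cong(Y\times\Delta,-t\,\partial_t)$. In particular, it has infinite length if $Y$ is not biholomorphic to $M$.*

*Parts (b) and (c) also hold for any other smooth invariant $\phi$ such that $\omega=\alpha+i\partial\bar\partial\phi$ is Kähler on the fibres and satisfies $\omega^{m+1}=0$.*

Section 4 checks that these theorems contain the three statements of [AT].

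### What is new

The new point is that the Arezzo–Tian problem is solved by the formula
$$\phi(x)=-\min_{a\in Y,\ a\text{ near }x}\mathcal D(x,a),$$
where $\mathcal D$ is Calabi's diastasis of $\alpha$ [C]. The chain rule verifies the equation. This replaces the recursion and convergence proof of [AT], and the holomorphic discs and Fredholm theory of [Su]. Since the formula involves no choices, invariance is automatic. It also yields arbitrary codimension and the closed formula (6) for the ray.

Extremizing against the diastasis is the idea behind the complex Legendre transform of Berndtsson, Cordero-Erausquin, Klartag and Rubinstein [BCKR]. Formally, our $\phi$ is the transform of the function equal to $0$ on $Y$ and $+\infty$ elsewhere. Step 3 below adapts the computation in [BCKR, §§2 and 6], whose result in $\mathbb C^n$ is due to Lempert [L]. Their pull-back theorem on manifolds concerns $C^2$-small functions, and we do not invoke it. The relation between the velocity of the ray and the Hamiltonian on the central fibre appears in [CT].

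## 2. Proof of Theorem 1

**Step 1: the diastasis.** Near a point of $Y$ write $\alpha=i\partial\bar\partial\rho$, where $\rho(x)=\sum c_{JK}x^J\bar x^K$ is real and analytic. Put
$$R(x,a)=\sum c_{JK}\,x^J\bar a^K.$$
Near the diagonal, $R$ is the unique function which is holomorphic in $x$, antiholomorphic in $a$, and satisfies $R(x,x)=\rho(x)$. The diastasis is
$$\mathcal D(x,a)=\rho(x)+\rho(a)-R(x,a)-\overline{R(x,a)}
=\sum c_{JK}\,(x^J-a^J)\,\overline{(x^K-a^K)}. \tag{3}$$

Any other local potential is $\rho+f+\bar f$ with $f$ holomorphic. This change adds $f(x)+\overline{f(a)}$ to $R$ and leaves $\mathcal D$ unchanged. So the germ of $\mathcal D$ along the diagonal depends only on $\alpha$.

**Step 2: the nearest point.** Let $y\in Y$. In coordinates centred at $y$, (3) gives
$$\mathcal D(y,a)=\sum\rho_{j\bar k}(y)\,a_j\bar a_k+O(|a|^3).$$
Since $\omega_Y>0$, the function $\mathcal D(y,\cdot)|_Y$ has a nondegenerate local minimum at $y$. By the analytic implicit function theorem, for $x\in V$ near $y$ the function $\mathcal D(x,\cdot)|_Y$ has a unique critical point $p(x)$ near $y$, and $p$ is analytic. Uniqueness gives $p(x)=x$ for $x\in Y$. Define
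$$\phi(x)=-\mathcal D(x,p(x)).$$
By (3), $\phi$ and $d\phi$ vanish along $Y$.

The germs of $p$ and $\phi$ at each point of $Y$ are determined by $Y$ and $\alpha$. This proves the invariance statement.

It also shows that the local constructions glue. Identify a neighbourhood of $Y$ smoothly with the normal bundle, and fix a metric on that bundle. Restrict each local construction to a set $\{(y,\nu):y\in B,\ |\nu|<r\}$ with $B\subset Y$ open. Every component of the intersection of two such sets meets $Y$, so the two constructions agree there by the identity theorem. Let $U$ be the union of these sets.

**Step 3: the equation.** Work locally, and put $u=\rho+\phi$ and $\rho_Y=\rho|_Y$. Then
$$u(x)=F(x,p(x)),\qquad F(x,a)=R(x,a)+\overline{R(x,a)}-\rho_Y(a)\quad(a\in Y),$$
and $d_aF=0$ at $a=p(x)$. The function $\bar R$ is antiholomorphic in $x$ and holomorphic in $a$. Hence, at $a=p(x)$,
$$\partial u=\partial_xF=\partial_xR,\qquad 0=\bar\partial_aF=\bar\partial_aR-\bar\partial\rho_Y.$$
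Since $dR=\partial_xR+\bar\partial_aR$, the chain rule gives
$$d\big[R(x,p(x))\big]=\partial u+p^*(\bar\partial\rho_Y).$$
Apply $d$, which commutes with pull-back by any smooth map:
$$0=-\partial\bar\partial u+p^*(\partial\bar\partial\rho_Y).$$
This is (1). Finally, $\omega|_Y=\omega_Y$ because $p$ is a retraction, and $\omega^{m+1}=p^*(\omega_Y^{m+1})=0$ because $\dim Y=m$. ∎

## 3. Proof of Theorem 2

**(a)** Since $\pi$ is proper, for small $\varepsilon$ we have $V_\varepsilon\subset U$ and $\omega$ is positive on the fibres of $V_\varepsilon$. The analytic function $\phi\circ\sigma_{i\theta}-\phi$ vanishes near $Y$ by Theorem 1. It therefore vanishes on the connected set $V_\varepsilon$.

From now on we use only that $\phi$ is smooth and invariant, that $\omega$ is Kähler on the fibres, and that $\omega^{m+1}=0$.

**(b)** Invariance gives $v\phi=\frac12\xi\phi$, so
$$\iota_v(i\partial\bar\partial\phi)=i\,\bar\partial(v\phi)=\tfrac i2\,\bar\partial(\xi\phi).$$
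Thus $H$ is a Hamiltonian of $\omega$. Cartan's formula and (2) give $\mathcal L_\xi\omega=i\partial\bar\partial H$. Integrating along the flow, we obtain $\omega_s=\omega|_M+i\partial\bar\partial\Phi_s$.

We have $\dot\Phi_s=H\circ\sigma_s$ and $\ddot\Phi_s=(\xi H)\circ\sigma_s$. So the geodesic equation follows from the identity $\xi H=|\partial H|^2$, where the norm is taken along the fibres.

To check this identity at a point, choose a basis $e_0,\dots,e_m$ of $T^{1,0}V$ such that $e_1,\dots,e_m$ is a unitary basis for the fibre and $e_0\in\ker\omega$. This is possible because $\omega$ is degenerate but positive on the fibre. Write $v=\sum v_ke_k$. By (2), $\bar e_0H=0$ and $\bar e_kH=2v_k$ for $k\ge1$. Hence
$$\xi H=2\operatorname{Re}(\bar vH)=4\sum_{k\ge1}|v_k|^2=\sum_{k\ge1}|\bar e_kH|^2=|\partial H|^2.$$

For any constant $c$, integration by parts now gives
$$\frac d{ds}\int_M(\dot\Phi-c)^2\,\omega_s^m
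=2\int_M(\dot\Phi-c)\big(\ddot\Phi-|\partial\dot\Phi|^2_{\omega_s}\big)\,\omega_s^m=0.$$
The integral being differentiated equals the integral of $(H-c)^2\omega^m$ over $M_{e^{-s}t_0}$. Fibre integrals of a proper submersion are continuous, so letting $s\to\infty$ yields
$$\int_M(\dot\Phi_s-c)^2\,\omega_s^m=\int_Y(H-c)^2\,\omega^m\qquad\text{for all }s\ge 0. \tag{4}$$
The case $c=0$ is the formula for the speed.

**(c)** By (4), the speed modulo constants is independent of $s$, and it is positive unless $H|_Y$ is constant. Suppose that $H|_Y$ is constant. The field $v$ is tangent to $Y$ and $\omega|_Y$ is nondegenerate, so (2) shows that $v$ vanishes along $Y$.

Then $w=-v/\pi$ is a holomorphic vector field with $\pi_*w=\partial_t$. Its flow gives a biholomorphism
$$Y\times\Delta\to V,\qquad (y,t)\mapsto\exp(tw)(y),$$
which carries $-t\,\partial_t$ to $v$. ∎

## 4. The statements of Arezzo and Tian

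**Existence [AT, Theorem 3.2].** Apply Theorem 1 with $Y=\operatorname{reg}D$ and $m=n-1$.

**Invariance [AT, Theorem 3.3].** This is Theorem 2(a). As in [AT], the extension $\alpha$ of an invariant Kähler form $\omega_Y$ is chosen invariant. One obtains such an extension by averaging any analytic extension over the circle, which preserves analyticity because the action is analytic.

Even when no holomorphic circle action is given, $(p,\pi)$ identifies $V_\varepsilon$ analytically with $Y\times\{|t|<\varepsilon\}$, a disc bundle in the normal bundle. The solution $\omega=p^*\omega_Y$ is invariant under rotation of these discs.

**Infinite length [AT, Theorem 4.1].** By Theorem 2(b) and (c), every invariant solution on a nontrivial special degeneration with smooth central fibre gives a ray of infinite length. It remains to exhibit an invariant analytic form $\alpha$.

Both [AT] and [Su] work with the degeneration in the linear form
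$$V\subset\mathbb P^N\times\Delta,\qquad \sigma_z([x],t)=([e^{zA}x],e^{-z}t),\qquad A\text{ real diagonal}. \tag{5}$$
The reduction to this form is asserted in [AT]; for completeness we prove it in the appendix. Given (5), take the Fubini–Study form $\alpha=i\partial\bar\partial\log|x|^2$. It is analytic, invariant and Kähler on $Y$, and it has the Hamiltonian $H_\alpha=2\langle Ax,x\rangle/|x|^2$. So Theorem 2 applies, whether or not the fibres are Fano.

**A formula for the ray.** For this $\alpha$ we have $R(x,a)=\log\langle x,a\rangle$ in an affine chart. Therefore
$$\mathcal D(x,a)=-\log\frac{|\langle x,a\rangle|^2}{|x|^2|a|^2},$$
which is an increasing function of the Fubini–Study distance. For $[x]$ close to the compact manifold $Y\subset\mathbb P^N$, any nearest point of $Y$ is a nearby critical point of $\mathcal D(x,\cdot)|_Y$. So $p$ is the ordinary nearest-point projection onto $Y$.

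Relative to $\alpha|_M$, the potentials of the ray are $\Psi_s=\phi|_M+\Phi_s$. Integrating $H=H_\alpha+\xi\phi$ along the flow gives
$$\Psi_s([x])=\log\frac{|e^{sA}x|^2}{|x|^2}+\phi\big(\sigma_s([x],t_0)\big)
=\max_{[a]\in Y}\ \log\frac{|\langle e^{sA}x,a\rangle|^2}{|x|^2\,|a|^2}. \tag{6}$$
Since $\phi$ vanishes to second order along $Y$, this ray differs from the algebraic ray $\log(|e^{sA}x|^2/|x|^2)$ by $O(e^{-2s})$. It is thus tamed by the degeneration, which gives the theorem also in the formulation of [Su, Theorem 4].

## Appendix: the linear form of a special degeneration

The proofs of Theorems 1 and 2 do not use this appendix. It is needed only if one starts from the bare definition in [AT], which provides just a vector field $v$. The field may have to be changed, but the family, and hence the condition $Y\not\cong M$, stays the same.

**Lemma.** *Let $(V,\pi,v)$ be as in Section 1, with $Y$ Fano. After shrinking $\Delta$, there is an embedding $V\subset\mathbb P^N\times\Delta$ whose image is preserved by a flow of the form (5).*

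*Proof.* Choose a power $L$ of $K_V^{-1}$ which is very ample on $Y$. By Kodaira vanishing and Grauert's base change theorem, after shrinking $\Delta$ the sheaf $\pi_*L$ is free, and a frame $x=(x_0,\dots,x_N)$ embeds $V$ in $\mathbb P^N\times\Delta$. Write $\mathcal L_vx=B(t)x$. A change of frame acts on $B$ as a gauge transformation of the Fuchsian system $-t\,dx/dt=B(t)x$.

By the Poincaré–Dulac–Levelt normal form [IY, §16], there is a holomorphic frame near $t=0$ in which $B=\Lambda+C(t)$, where:

* $\Lambda=\operatorname{diag}(\lambda_j)$ is constant and $C(0)$ is nilpotent;
* $C_{jk}$ is a constant multiple of $t^{\lambda_k-\lambda_j}$ if $\lambda_k-\lambda_j\in\mathbb Z_{\ge0}$, and is zero otherwise.

Consequently the derivations
$$\delta_\Lambda=\sum\lambda_jx_j\,\partial_{x_j}-t\,\partial_t,\qquad \nu=\sum C_{jk}(t)\,x_k\,\partial_{x_j}$$
of the graded ring $P=\mathbb C\{t\}[x_0,\dots,x_N]$ commute. Their sum represents $\mathcal L_v$, so it preserves the homogeneous ideal $I$ of $V$.

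On each finite-dimensional space $P_d/t^lP_d$, the operator $\delta_\Lambda$ is diagonal in the monomial basis and $\nu$ is nilpotent. By Jordan decomposition, $\delta_\Lambda$ is there a polynomial in $\delta_\Lambda+\nu$. Put $A=\operatorname{Re}\Lambda$. The operator $\delta_A$ is obtained from $\delta_\Lambda$ by taking real parts of the eigenvalues, so it is a polynomial in $\delta_\Lambda$. Therefore
$$\delta_AI_d\subset\bigcap_l\,(I_d+t^lP_d)=I_d,$$
by Krull's intersection theorem. The ideal $I$ cuts out $V$ near $Y$, by the relative form of Chow's theorem. So $\delta_A$ is tangent to $V$, and its flow is (5). ∎
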